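\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\Mob}{\mathrm{Mob}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Partial transposes without moment assumptions]{Partial transposes of unitarily invariant random matrices without moment assumptions}
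\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all limit distributions of partial transposes of unitarily invariant random matrices, and their domains of attraction, when the dimensions of the tensor factors tend to infinity. We also show that partial transposes along different bipartitions are asymptotically free under no hypothesis other than unitary invariance. The same holds for the left and right partial transposes when the two dimensions have different orders. When the dimensions are comparable and the spectral distributions are tight, these two are asymptotically free exactly when the $M\times M$ matrix has norm $o(\sqrt M)$.
\end{abstract}

\maketitle

\section{Introduction}

A matrix $A$ of size $M=bd$ can be viewed as an element of $M_b(\C)\otimes M_d(\C)$. Transposing only the first factor, or only the second, gives its left and right partial transposes. More generally, if $A$ acts on $\C^{d_1}\otimes\dots\otimes\C^{d_r}$ and $S\subset\{1,\dots,r\}$, we write $A^S$ for the result of transposing the factors in $S$. These operations come from quantum information theory, where a negative eigenvalue of the partial transpose of a state certifies entanglement \cite{Per}. We study them for Hermitian random matrices whose law is invariant under unitary conjugation, when the dimension of every factor tends to infinity.

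Aubrun \cite{Aub} found a shifted semicircle law for the partial transpose of a Wishart matrix. Mingo and Popa \cite[Theorem 4.3]{MP} extended this to unitarily invariant ensembles with the bounded cumulants property, which requires bounds on all moments and on all classical cumulants of traces. Other limits are known in special models. Fukuda and \'Sniady \cite{FS} obtained meander polynomials from random states of fixed rank, and further regimes of random states are treated diagrammatically in \cite{SLKV,DMW}. When one dimension is fixed, the limit is a free convolution \cite{BN,ANV}. Theorem \ref{thm:limit} below gives a necessary and sufficient condition on the eigenvalues of $A$ for the partial transpose to have a limit distribution, and lists all the limits. If $b/d\to0$, they are exactly the translates of the symmetric freely infinitely divisible laws. If $b/d$ has a positive limit, their moments are weighted counts of meandric systems. In both cases the semicircle law is equivalent to a Lindeberg condition at the scale $\min(b,d)$.

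Asymptotic freeness of a unitarily invariant matrix from its transpose was discovered in \cite{MP1}. For partial transposes it was proved in the Wishart case in \cite{MP2,PY} and in the Haar unitary case in \cite{MPS}. The main theorem of \cite{MP}, Theorem 4.7, states that an ensemble with convergent moments and bounded cumulants, its transpose, and its two partial transposes are asymptotically free. Nechita and Park \cite{NP} extended this to $r$ factors and replaced bounded cumulants by asymptotic factorization of traces; they still assume that all moments converge. Our main result, Theorem \ref{thm:free}, removes these assumptions. For \emph{every} unitarily invariant tuple, the $2^{r-1}$ pairs $\{A^S,A^{S^c}\}$ are asymptotically free. The two members of a pair are also free from each other, again with no hypothesis, if the two sides of the bipartition have dimensions of different orders. If the dimensions are comparable, this last assertion can fail: assuming only that the spectral distributions of $A^S$ are tight, it holds if and only if $\|A\|=o(\sqrt M)$. In particular, one bounded moment of order $p>2$ suffices for the freeness of all $2^r$ partial transposes, and $p=2$ does not.

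Since no moments are assumed, freeness refers to bounded functions of the matrices (Definition \ref{def:free}). Under the hypotheses of \cite{MP} it implies freeness in the sense of moments. The proof has two parts. First we carry out the Weingarten expansion for matrices whose norm may be as large as $\min(b,d)$. Many more permutations contribute than in \cite{MP}, and we identify them using Euler tours of $4$-regular graphs. Then we show that the resolvent of an arbitrary partial transpose lies, asymptotically, in the algebra generated by partial transposes of this restricted kind.

Three sections follow. Section 2 fixes notation and recalls the Weingarten formula and the analytic tools we use. Section 3 contains the two parts of the argument just described. Section 4 states and proves Theorems \ref{thm:limit} and \ref{thm:free}.

\section{Preliminaries}

\subsection{Notation}
Fix $r\ge2$. Our matrices and dimensions depend on an index $N$, which is usually omitted. The dimensions $d_1,\dots,d_r$ tend to infinity at unrelated rates, and $M=d_1\cdots d_r$. For $S\subset[r]=\{1,\dots,r\}$ put
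\[
d_S=\prod_{i\in S}d_i,\qquad n_S=\min(d_S,d_{S^c})\le\sqrt M .
\]
The unordered pair $\{S,S^c\}$ is called a \emph{cut}; the cut $\{\emptyset,[r]\}$ is \emph{trivial}. We write $\tr$ for the normalized trace, $\|X\|_p=(\tr|X|^p)^{1/p}$, $\|X\|$ for the operator norm, and $\|X\|_{\HS}^2=\Tr X^*X$. For Hermitian $H$, let $\mu_H$ be the empirical spectral distribution and $\cR(H)=(\ii-H)^{-1}$.

The map $A\mapsto A^S$ preserves adjoints, the trace and $\|\cdot\|_2$, and $A^{S^c}=(A^S)^\top$. Since $A^S=\sum_{k,l}(E_{kl}\otimes I)A(E_{kl}\otimes I)$, where the $E_{kl}$ are the matrix units of the factors in $S$, we have
\begin{equation}\label{eq:rank}
\rank A^S\le n_S^2\,\rank A .
\end{equation}
If $\rank(H-H')\le\varepsilon M$, then the distribution functions of $\mu_H$ and $\mu_{H'}$ differ by at most $\varepsilon$, and $\|\cR(H)-\cR(H')\|_2\le2\sqrt\varepsilon$. Also $\|f(H)-f(H')\|_2\le\|f\|_{\mathrm{Lip}}\|H-H'\|_2$.

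Let $\kappa_m$ denote the free cumulants of $(M_M(\C),\tr)$.

\begin{definition}\label{def:free}
Families $\mathcal X_1,\dots,\mathcal X_k$ of Hermitian random matrices are \emph{asymptotically free} if
$\kappa_m(f_1(X_1),\dots,f_m(X_m))\to0$ in probability whenever $f_j\in C_0(\mathbb R)$, $X_j\in\mathcal X_{i_j}$, and $i_1,\dots,i_m$ are not all equal.
\end{definition}

No limit distribution is assumed to exist. If the measures $\E\mu_{X}$ are tight, one may equivalently use all bounded continuous $f_j$. If each family has a limit distribution, the definition says that the limits are free in the usual sense for unbounded variables \cite{BV}.

\subsection{Haar unitary and Gaussian matrices}
For a permutation $\sigma$ of $[m]$, let $\#\sigma$ be its number of cycles and $|\sigma|=m-\#\sigma$. Put $\gamma=(1\,2\cdots m)$. Given matrices $A_1,\dots,A_m$, let $\tr_\sigma$ and $\kappa_\sigma$ be the products, over the cycles $(j_1\cdots j_k)$ of $\sigma$, of $\tr(A_{j_1}\cdots A_{j_k})$ and of $\kappa_k(A_{j_1},\dots,A_{j_k})$. If $U$ is a Haar unitary and $M\ge m$, then by \cite{CS}
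\begin{equation}\label{eq:wg}
\begin{gathered}
\E\prod_{j=1}^m[UA_jU^*]_{x_jy_j}=\sum_{\sigma,\rho}\Big(\prod_j\delta_{y_j,x_{\sigma(j)}}\Big)\Wg(\rho^{-1}\sigma)\,M^{\#\rho}\tr_\rho,\\
\Wg(\pi)=M^{-m-|\pi|}\big(\Mob(\pi)+O(M^{-2})\big).
\end{gathered}
\end{equation}
Here $\Mob$ is the usual product of signed Catalan numbers. The sum of $\Mob(\rho^{-1}\sigma)\tr_\rho$ over those $\rho$ with $|\rho|+|\rho^{-1}\sigma|=|\sigma|$ equals $\kappa_\sigma$ \cite[Lectures 11 and 23]{NS}.

If $f$ is $L$-Lipschitz on the unitary group for $\|\cdot\|_{\HS}$, then by \cite{MM}, with an absolute constant $C$,
\begin{equation}\label{eq:conc}
\mathbb P\big(|f(U)-\E f(U)|>tL\big)\le Ce^{-Mt^2/C}.
\end{equation}
We also use the following standard fact \cite[Chapter 6]{AS}. If an $n\times k$ matrix, $k\le n$, has independent centered complex Gaussian entries of variance $1/n$, then for each $\varepsilon>0$ its singular values lie within $\sqrt{k/n}+\varepsilon$ of $1$, with probability tending to one as $n\to\infty$.

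Let $z_1,\dots,z_M\in\C^M$ have independent centered complex Gaussian entries of variance $1/M$. We take $U=(u_1,\dots,u_M)$ to be their Gram--Schmidt orthonormalization, so that $(z_1,\dots,z_M)=UQ$ with $Q$ upper triangular and independent of $U$. For deterministic $A$ we write
\[
A^{[S]}=(UAU^*)^S .
\]

\subsection{Limits along an ultrafilter}
Fix a free ultrafilter $\omega$ on the set of indices $N$. Throughout Section 3, limits in $N$, the symbols $O$, $o$, $\asymp$, and the phrase ``with high probability'' refer to $\omega$. Data taking finitely many values may then be assumed independent of $N$. A cut is \emph{balanced} if $\lim n_S^2/M>0$.

Let $\cM$ be the tracial ultraproduct of the algebras of bounded random $M\times M$ matrices. Its elements are classes $[X]$ of uniformly bounded sequences, modulo those with $\lim\E\|X\|_2^2=0$. It is a von Neumann algebra with faithful normal trace $\tau=\lim\E\tr$. The classes of random scalars form a central subalgebra $\cZ$, and $\Phi[X]=[\tr X]$ is a trace-preserving conditional expectation onto $\cZ$. A von Neumann subalgebra of $\cM$ is closed in $\cM$ for the norm of $L^2(\tau)$, and contains the inverse of each of its elements that is invertible in $\cM$.

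When we work with a single nontrivial cut, we label it so that $b=d_S\le d=d_{S^c}$, identify $\C^M$ with $\C^b\otimes\C^d$, and put
\[
c=\lim b/d,\qquad \wh A=A^{[S]} .
\]

\section{Auxiliary lemmata}

\subsection{Counting loops}
Fix $S_1,\dots,S_m\subset[r]$, write $n_j=n_{S_j}$, and let $\sigma$ be a permutation of $[m]$. Consider the $4$-regular graph on $[m]$ with \emph{trace edges} $j\to\gamma(j)$ and \emph{$\sigma$-edges} $j\to\sigma(j)$. At a vertex, call the incoming and outgoing trace half-edges $\mathsf l,\mathsf r$, and the incoming and outgoing $\sigma$-half-edges $\mathsf i,\mathsf o$. They can be paired in three ways, called \emph{states}:
\[
0:\ (\mathsf l\,\mathsf i)(\mathsf r\,\mathsf o),\qquad
1:\ (\mathsf l\,\mathsf o)(\mathsf r\,\mathsf i),\qquad
\ast:\ (\mathsf l\,\mathsf r)(\mathsf i\,\mathsf o).
\]
A configuration $D\in\{0,1,\ast\}^m$ partitions the edges into $\ell(D)$ loops. For the constant configurations, $\ell(0)=\#(\gamma^{-1}\sigma)$ and $\ell(1)=\#(\gamma\sigma)$.

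We use the classical local moves on such graphs \cite{Kot,Bou}. If the two passages through a vertex lie on different loops, any change of its state merges these loops. If they lie on the same loop, one of the two possible changes \emph{splits} the loop, and the other reverses an arc of it. Call a configuration with one loop a \emph{tour}, and a tour \emph{complete} if no state is $\ast$. Two vertices are \emph{interlaced} in a tour if they are visited in the cyclic order $j,k,j,k$. The following facts are immediate.
\begin{enumerate}
\item[(T1)] Any tour can be completed by changing only its vertices in state $\ast$.
\item[(T2)] If $j$ and $k$ are interlaced, the splitting change at $j$, followed by any change at $k$, gives a tour.
\item[(T3)] Choose a \emph{root} in each cycle of $\sigma$. Give the roots any states in $\{0,1\}$, and all other vertices the state $\ast$. This is a tour: it follows the trace edges, and at each root makes an excursion around the corresponding cycle.
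\end{enumerate}
One change of state alters $\ell$ by at most one. Hence, writing $|D-F|$ for the Hamming distance,
\begin{equation}\label{eq:ham}
\ell(D)-1\le|D-F|\qquad\text{for every tour }F .
\end{equation}
By (T3), $\ell(D)-1\le|\sigma|$ for $D\in\{0,1\}^m$.

For $i\in[r]$, let $D_i(j)=1$ if $i\in S_j$ and $D_i(j)=0$ otherwise. Define
\[
w(\sigma)=M^{-|\sigma|}\prod_{i=1}^r d_i^{\,\ell(D_i)-1}\le1,\qquad e(\sigma)=\prod_{\cC\text{ cycle of }\sigma}e(\cC),
\]
where $e(\cC)$ is the product of the $n_j$, $j\in\cC$, with the two largest omitted; $e(\cC)=1$ if $|\cC|\le2$.

If a proper nonempty interval $J$ is invariant under $\sigma$, exactly two edges join $J$ to its complement, and they lie on the same loop. Therefore
\begin{equation}\label{eq:mult}
w(\sigma)=w(\sigma|_J)\,w(\sigma|_{J^c}).
\end{equation}
We call $\sigma$ \emph{connected} if there is no such interval.

\begin{lemma}\label{lem:key}
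We always have $w(\sigma)e(\sigma)\le1$. If $\sigma$ is connected and $\lim w(\sigma)e(\sigma)>0$, then either $S_1=\dots=S_m$, or all the $S_j$ belong to one balanced cut.
\end{lemma}

\begin{proof}
By \eqref{eq:mult} we may assume that $\sigma$ is connected. The case $m=1$ is trivial, so let $m\ge2$; then $\sigma$ has no fixed points. Let the \emph{cost} of the state $0$ at $j$ be $d_{S_j}$, and that of the state $1$ be $d_{S_j^c}$. The two costs are $n_j$ and $M/n_j$, and a state of cost $n_j$ is \emph{cheap}. For a complete tour $F$, let $\Pi(F)$ be the product of its costs. By \eqref{eq:ham},
\begin{equation}\label{eq:cost}
M^{|\sigma|}w(\sigma)=\prod_i d_i^{\,\ell(D_i)-1}\le\prod_i d_i^{\,|D_i-F|}=\Pi(F).
\end{equation}
Choose roots $j_\cC$, and let $F_0$ be a tour as in (T3) with cheap states at the roots. Every complete tour with cheap roots satisfies
\[
\Pi(F)\le\Pi_0:=M^{|\sigma|}\prod_\cC\frac{n_{j_\cC}^2}{\prod_{j\in\cC}n_j},
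\]
and such tours exist by (T1). Taking each root to minimize $n_j$ on its cycle, we get
\[
w(\sigma)e(\sigma)\le\prod_\cC\frac{\min_{j\in\cC}n_j^2}{n'_\cC\, n''_\cC}\le1,
\]
where $n'_\cC,n''_\cC$ are the two largest of the $n_j$, $j\in\cC$.

Now suppose that $\lim w(\sigma)e(\sigma)>0$. The last inequality shows that the $n_j$ are comparable within each cycle. Consequently $\Pi_0\asymp M^{|\sigma|}w(\sigma)$ for \emph{every} choice of roots. Since all $d_i\to\infty$, \eqref{eq:cost} implies that no complete tour has $\Pi(F)=o(\Pi_0)$, and that
\begin{equation}\label{eq:tight}
|D_i-F|=\ell(D_i)-1\quad\text{for all $i$ and all complete tours with }\Pi(F)=O(\Pi_0).
\end{equation}

\emph{Case 1: $n_j^2\asymp M$ for all $j$.} Then \eqref{eq:tight} applies to every complete tour. Fix one, $F$. Exchanging $0$ and $1$ at a single vertex changes $|D_i-F|$, so it cannot give a tour; it is therefore the splitting change. By (T2), the exchange at two interlaced vertices gives a complete tour. Hence $D_i$ differs from $F$ at exactly one of any two interlaced vertices.

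The graph of interlacements is connected. Otherwise its components would form a noncrossing partition of the $2m$ visits with at least two blocks, and one block would be an arc of the tour. Its vertex set $J$ would be joined to $J^c$ by only two edges. The trace edges account for at least two, so $J$ would be a $\sigma$-invariant cyclic interval, contrary to connectedness.

Thus $D_i-F$ modulo $2$ is a proper $2$-coloring of a connected graph, and each $D_i$ equals $D_1$ or $1-D_1$. This says that all $S_j$ belong to one cut.

\emph{Case 2: $n_j^2=o(M)$ on some cycle $\cC$.} Choose any roots, and let $j\in\cC$ be a nonroot. No tour with cheap roots is cheap at $j$, since its completion would have $\Pi\le\Pi_0n_j^2/M$. So in $F_0$ the cheap state at $j$ is the splitting one and, by (T2), $j$ is interlaced with no other nonroot.

If another cycle $\cC'$ crossed $\cC$, we could choose the roots and $j\in\cC$, $k\in\cC'$ so that $j_\cC,j_{\cC'},j,k$ are in cyclic order. By the description in (T3), $j$ and $k$ would be interlaced. So every other cycle lies in a single gap of $\cC$, and connectedness gives $\cC=[m]$.

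Let $E$ be the configuration that is cheap everywhere. It arises from $F_0$ by splitting at $m-1$ pairwise noninterlaced vertices, so it has $m$ loops. Its loops alternate between trace edges and $\sigma$-edges, so each consists of one edge of each kind. A $\sigma$-edge has one end $\mathsf i$ and one end $\mathsf o$; looking at the loop through $j\to\gamma(j)$, we find $E(j)=E(\gamma(j))$. Thus $E$ is constant.

Finally, the completion $F$ of $F_0$ is obtained from $1-E$ by changing the state of the root, and $\Pi(F)=\Pi_0$. By \eqref{eq:tight}, $|D_i-F|$ does not depend on which vertex is the root. Hence $D_i$ equals $E$ or $1-E$. So every $D_i$ is constant, which means that $S_1=\dots=S_m$.
\end{proof}

Suppose next that all $S_j$ belong to one nontrivial cut $\{S,S^c\}$. Let $D(j)=1$ if $S_j=S$ and $D(j)=0$ otherwise, and put
\[
\cP(D)=\{\sigma:\ell(D)+\ell(1-D)=m+2\},\qquad g(\sigma)=|\sigma|+1-\ell(1-D)\ge0 .
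\]
We use the convention $0^0=1$.

\begin{lemma}\label{lem:meander}
If $\sigma$ has no fixed points, then $\lim w(\sigma)e(\sigma)$ equals $c^{g(\sigma)}$ for $\sigma\in\cP(D)$, and $0$ otherwise. Every cycle of an element of $\cP(D)$ has even length, every pairing in $\cP(D)$ is noncrossing, and $|\cP(D)|\le8^m$.
\end{lemma}

\begin{proof}
Without fixed points, $e(\sigma)=b^{m-2\#\sigma}$, and so
\[
w(\sigma)e(\sigma)=(b/d)^{g(\sigma)}\,b^{\,\ell(D)+\ell(1-D)-m-2}.
\]
For any $\sigma$, glue a disc along each loop of $D$ and of $1-D$. The result is a closed connected surface, in which the half-edges at each vertex occur in the cyclic order $\mathsf l,\mathsf i,\mathsf r,\mathsf o$. Its Euler characteristic is $\ell(D)+\ell(1-D)-m\le2$, which gives the first assertion. For $\sigma\in\cP(D)$ the surface is a sphere. The cycles of $\sigma$ are then disjoint simple closed curves crossing the circle of trace edges transversally, that is, a meandric system. Each curve crosses the circle an even number of times, and $\sigma$ is determined by the noncrossing pairings in the two hemispheres and the orientations of the curves. The remaining assertions follow.
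\end{proof}

\subsection{Matrices of controlled norm}
A deterministic sequence $A$ is \emph{$S$-tame} if $\|A\|_2=O(1)$ and $\|A\|=O(n_S)$.

\begin{lemma}\label{lem:moments}
Let $A_j$ be $S_j$-tame for $j\in[m]$. The matrices $A_j^{[S_j]}$ have a joint limit distribution with respect to $\E\tr$, and the free cumulant of their limits, in this order, is
\begin{equation}\label{eq:cumulant}
\lim\sum_{\sigma\text{ connected}}w(\sigma)\kappa_\sigma .
\end{equation}
It vanishes unless the $S_j$ are all equal or all belong to one balanced cut.
\end{lemma}

\begin{proof}
In \eqref{eq:wg} the row index $x_j$ is carried by the half-edge $\mathsf i$ at $j$, and the column index $y_j$ by $\mathsf o$. Summing over the indices of the $i$-th factor therefore gives $d_i^{\ell(D_i)}$. With $2h=|\rho|+|\rho^{-1}\sigma|-|\sigma|\ge0$, we obtain
\begin{equation}\label{eq:exact}
\E\tr\big(A_1^{[S_1]}\cdots A_m^{[S_m]}\big)=\sum_{\sigma,\rho}w(\sigma)M^{-2h}\big(\Mob(\rho^{-1}\sigma)+O(M^{-2})\big)\tr_\rho .
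\end{equation}
H\"older's inequality gives $\tr_\rho=O(e(\rho))$. Splitting a cycle does not increase $e$. Merging two cycles multiplies $e$ by at most two of the numbers $n_j$, hence by at most $M$. A shortest sequence of transpositions leading from $\sigma$ to $\rho$ contains exactly $h$ merges, so $e(\rho)\le M^he(\sigma)$. The sum over $\rho$ is thus $w(\sigma)(\kappa_\sigma+O(e(\sigma)/M))$, and $\kappa_\sigma=O(e(\sigma))$. By Lemma \ref{lem:key}, the moment equals $\sum_\sigma w(\sigma)\kappa_\sigma+O(1/M)$, with bounded terms.

Group the permutations according to the finest noncrossing partition whose blocks they preserve, as in \cite{Leh}. The restrictions to the blocks are arbitrary connected permutations, and $w(\sigma)\kappa_\sigma$ factorizes by \eqref{eq:mult}. The moment--cumulant formula gives \eqref{eq:cumulant}. Lemma \ref{lem:key} gives the last assertion.
\end{proof}

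\begin{corollary}\label{cor:onecut}
Let all $S_j$ belong to one nontrivial cut.
\begin{enumerate}
\item[$(i)$] Let $A$ be Hermitian and tame, $A^\circ=A-\tr A$, and $t_k=\lim b^{2-k}\tr((A^\circ)^k)$ for $k\ge2$. Then
\begin{equation}\label{eq:meander}
\lim\E\tr\prod_{j=1}^m(A^\circ)^{[S_j]}=\sum_{\sigma\in\cP(D)}c^{g(\sigma)}\prod_{\cC\text{ cycle of }\sigma}t_{|\cC|}.
\end{equation}
The corresponding free cumulant is the same sum restricted to connected $\sigma$.
\item[$(ii)$] If the $A_j$ are tame and $\|A_j\|=o(b)$, then \eqref{eq:cumulant} vanishes for $m\ge3$. For $m=2$ it equals $\lim\kappa_2(A_1,A_2)$ if $S_1=S_2$, and $0$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
In $(i)$, permutations with fixed points do not contribute, and $b^{2-k}\kappa_k(A^\circ,\dots,A^\circ)\to t_k$ because products of two or more traces contribute $O(b^{k-4})$ to $\kappa_k$. Apply Lemma \ref{lem:meander}. In $(ii)$ we have $\kappa_k=o(b^{k-2})$ for $k\ge3$, so for $m\ge2$ only connected pairings in $\cP(D)$ contribute. They are noncrossing, so $m=2$. For the transposition, $\ell(D)=\ell(1-D)$ equals $2$ if $D$ is constant and $1$ otherwise.
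\end{proof}

If $\|A^\circ\|_2\le K$ and $\|A^\circ\|\le Kb$, the sum \eqref{eq:meander} is at most $(8K)^m$. So for Hermitian $S$-tame $A$, the limit law of $A^{[S]}$ is supported in an interval depending only on the tameness constants; this is obvious for the trivial cut. Let $\chi$ be a real, compactly supported Lipschitz function equal to the identity on this interval. Then $\E\|A^{[S]}-\chi(A^{[S]})\|_p^p\to0$ for all $p<\infty$, and we define $[A^{[S]}]=[\chi(A^{[S]})]\in\cM$. We extend this linearly to non-Hermitian tame matrices, and set
\[
\cN_S=\text{the von Neumann algebra generated by $\cZ$ and all $[A^{[S]}]$ with $A$ $S$-tame}.
\]
Tame matrices have norm $O(\sqrt M)$. So for Hermitian tame $A_j$ and bounded Lipschitz $f_j$, the function $\tr\prod_jf_j(A_j^{[S_j]})$ of $U$ is $O(1)$-Lipschitz, and by \eqref{eq:conc} its variance tends to zero. Hence
\begin{equation}\label{eq:scalar}
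\Phi=\tau\quad\text{on the algebra generated by all the elements }[A^{[S]}].
\end{equation}

\begin{lemma}\label{lem:algebras}
If $[X_j]\in\cN_{S_j}$, then $\kappa_m(X_1,\dots,X_m)\to0$ in probability, unless the $S_j$ are all equal or all belong to one balanced cut.
\end{lemma}

\begin{proof}
The class of $\kappa_m(X_1,\dots,X_m)$ in $\cZ$ is the free cumulant of $[X_1],\dots,[X_m]$ with respect to $\Phi$. Group $S$ with $S^c$ when the cut is balanced. By Lemma \ref{lem:moments}, the $*$-algebras generated by the tame elements of different groups are free for $\tau$. By \eqref{eq:scalar}, their mixed cumulants for $\Phi$ vanish too. These cumulants are $\cZ$-multilinear and $L^2$-continuous on bounded sets, so Kaplansky's density theorem completes the proof.
\end{proof}

\subsection{Matrices of arbitrary norm}\label{sec:arbitrary}
Fix a nontrivial cut and write $\cN=\cN_S$. Call a sequence $H$ of Hermitian random matrices \emph{affiliated} if $[\cR(H)]\in\cN$. We shall show that $\wh A$ is affiliated for every deterministic Hermitian $A$. Replacing $U$ by $UV$, with $V$ deterministic, preserves the probability measure and $\cN$. So we may assume that $A$ is diagonal, with its eigenvalues $\lambda_1,\dots,\lambda_M$ in any convenient order.

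For $K>0$ let $A_K=A\,1_{[-Kb,Kb]}(A)$. Define
\begin{equation}\label{eq:param}
a(A)=\frac1M\sum_{|\lambda_j|\le b}\lambda_j,\qquad
\varsigma(A)=\frac1M\sum_j\min(\lambda_j^2,b^2)\,\delta_{|\lambda_j|/b},\qquad
q(A)=\tr\min(A^2,b^2).
\end{equation}
Thus $q(A)$ is the total mass of $\varsigma(A)$. Suppose that $q(A)=O(1)$. Then $a(A)$ has a limit $a$, and $\varsigma(A)$ has a weak limit $\varsigma$ on the compact space $[0,\infty]$. Each $A_K$ is tame, and $\tr A_K=a(A)+O(1/b)$. Letting $K\to0$ in $(\tr A_K)^2\le\tr A_K^2$ gives $a^2\le\varsigma(\{0\})$. Put
\begin{equation}\label{eq:triple}
v=\varsigma(\{0\})-a^2\ge0,\qquad d\nu(t)=\frac{d\varsigma(t)}{\min(1,t^2)}\quad\text{for }t>0 .
\end{equation}
The measure $\nu$ is the vague limit on $(0,\infty]$ of $\frac bd\sum_j\delta_{|\lambda_j|/b}$. If $A$ is tame, then $\tr A\to a$, and the numbers in \eqref{eq:meander} are
\begin{equation}\label{eq:t}
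t_2=v+\int t^2\,d\nu,\qquad t_k=\int t^k\,d\nu\quad(k=4,6,\dots).
\end{equation}

Still assuming $q(A)=O(1)$, let $\alpha=\nu(\{\infty\})$. Choose $K_N\to\infty$ so slowly that $A_\infty:=A-A_{K_N}$ satisfies $\frac bd\rank A_\infty\to\alpha$. By \eqref{eq:rank},
\begin{equation}\label{eq:split}
\lim_{K\to\infty}\lim_N\frac1M\rank\big(\wh A-\wh A_K-\wh A_\infty\big)=0 .
\end{equation}

\begin{lemma}\label{lem:split}
Let $q(A)=O(1)$, and let $s$ be any real sequence. If $s+\wh A_\infty$ is affiliated, so is $s+\wh A$.
\end{lemma}

\begin{proof}
Let $H,B$ be Hermitian with $B$ uniformly bounded, let $z$ be nonreal, and put $Y=(z-H)^{-1}$. Then $1-BY$ has the uniformly bounded inverse $1+B(z-H-B)^{-1}$, and
\begin{equation}\label{eq:res}
(z-H-B)^{-1}=Y(1-BY)^{-1}.
\end{equation}
Taking $B=\chi(\wh A_K)$ shows that $s+\wh A_\infty+\wh A_K$ is affiliated. Now use \eqref{eq:split}.
\end{proof}

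Write $\sqrt b\,u_j=\sum_{k=1}^be_k\otimes X_je_k$, where $X_j$ is a $d\times b$ matrix. Define $Z_j$ from $z_j$ in the same way; its entries are independent Gaussians of variance $1/d$. If $\Sigma$ denotes the flip $x\otimes y\mapsto y\otimes x$ of any tensor product, then
\begin{equation}\label{eq:flip}
(b\,u_ju_l^*)^S=(I_b\otimes X_j)\,\Sigma\,(I_b\otimes X_l)^*=(X_l^*\otimes X_j)\,\Sigma .
\end{equation}

\begin{lemma}\label{lem:unbalanced}
Suppose that $c=0$. Then $\wh A$ is affiliated for every Hermitian $A$. If $q(A)=O(1)$ and $\alpha<1$, then $G(z)=\lim\E\tr(z-\wh A)^{-1}$ either vanishes identically or satisfies, for $\operatorname{Im}z>0$,
\begin{equation}\label{eq:cauchy}
(z-a)G=1+vG^2+\int_{(0,\infty]}\frac{t^2G^2}{1-t^2G^2}\,d\nu(t),
\end{equation}
where the integrand is $-1$ at $t=\infty$.
\end{lemma}

\begin{proof}
First let $A$ be tame. In Corollary \ref{cor:onecut}$(i)$, with $D\equiv1$, only permutations with $g(\sigma)=0$ contribute, and these are the noncrossing ones. The only connected one is $\gamma$, and $\gamma\in\cP(1)$ exactly when $m$ is even. So the free cumulants of the limit are $a,t_2,0,t_4,0,\dots$. By \eqref{eq:t}, this gives \eqref{eq:cauchy} for large $z$, and then for all $z$ by analytic continuation.

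Next let $q(A)=O(1)$ and $\alpha<1$. Let $k=\rank A_\infty$, assume that $A_\infty$ is supported on the first $k$ coordinates, and let $P$ be the projection onto them. Put $X=(X_1,\dots,X_k)$. Then $(Z_1,\dots,Z_k)=X(Q_k\otimes I_b)$, where $Q_k$ is the upper left corner of $Q$. With high probability $\|Q_k\|\le2$, since $k/M\to0$. Since $kb/d\to\alpha<1$, it follows that $X^*X\ge\delta$ with high probability, for some constant $\delta>0$. By \eqref{eq:flip},
\[
\sum_{j\le k}\theta_j(b\,u_ju_j^*)^S=(I_b\otimes X)\Big(\bigoplus_{j\le k}\theta_j\Sigma\Big)(I_b\otimes X)^* .
\]
For nonzero real $\theta_j$, the kernel of this matrix does not depend on the $\theta_j$, and its nonzero eigenvalues have modulus at least $\delta\min|\theta_j|$. Hence $[(z-Lb\wh P)^{-1}]\to[(z-\wh A_\infty)^{-1}]$ in norm as $L\to\infty$. By \eqref{eq:res} and \eqref{eq:split}, the resolvent of $\wh A$ is the $L^2(\tau)$-limit of the resolvents of $\wh A_K+Lb\wh P$, as $L\to\infty$ and then $K\to\infty$. The matrix $A_K+LbP$ is tame, so $\wh A$ is affiliated. If $\nu(\{K\})=0$, the parameters of $A_K+LbP$ are $a$, $v$ and $\nu|_{(0,K]}+\alpha\delta_L$. Unless $G\equiv0$ we have $\operatorname{Im}G(z)<0$, and we may pass to the limit in \eqref{eq:cauchy}.

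Finally let $A$ be arbitrary. If $\lim q(A/s)<1$ for some constant $s\ge1$, the previous case applies. Otherwise fix $\varepsilon\in(0,1)$. By continuity there is $s_N\to\infty$ with $q(A/s_N)=1-\varepsilon$, and the previous case applies to $A/s_N$. Let $a,v,\nu,G$ now refer to this matrix, and let $p$ be the mass at $0$ of the vague limit of $\E\mu_{\wh A/s_N}$. We claim that $p\le\varepsilon$. Suppose that $p>0$, and let $z=\ii\eta$ with $\eta\downarrow0$. Then $zG\to p$, so $\zeta=-G^2$ tends to infinity with $\arg\zeta\to0$. Equation \eqref{eq:cauchy} reads
\[
1-zG+aG=v\zeta+\int\frac{t^2\zeta}{1+t^2\zeta}\,d\nu(t).
\]
The right side lies in a sector shrinking to $[0,\infty)$, whereas $G\sim-\ii p/\eta$. Hence $a=0$. Taking real parts and using Fatou's lemma, we get $v=0$ and $\nu((0,\infty])\le1-p$. Therefore
\[
1-\varepsilon=a^2+v+\int\min(1,t^2)\,d\nu\le1-p,
\]
as claimed. It follows that $\lim\E\|\cR(\wh A)\|_2^2\le p\le\varepsilon$. Since $\varepsilon$ is arbitrary, $[\cR(\wh A)]=0$.
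\end{proof}

For a balanced cut we use a bound on the variation of a resolvent that does not depend on the size of the matrix. Its use in Lemma \ref{lem:finite} is modeled on Kane's argument \cite{Kan} for the noise sensitivity of polynomial threshold functions.

\begin{lemma}\label{lem:length}
Let $H(t)=P(t)/p(t)$, where $P$ and $p$ are trigonometric polynomials of degree at most $n$, with values in the Hermitian $M\times M$ matrices and in $(0,\infty)$ respectively. Then
\[
\frac1{2\pi}\int_0^{2\pi}\Big\|\frac d{dt}\cR(H(t))\Big\|_1dt\le2n .
\]
\end{lemma}

\begin{proof}
With $\zeta=e^{\ii t}$, the functions $P_\pm=\zeta^n(P\pm\ii p)$ are matrix polynomials in $\zeta$ of degree at most $2n$, invertible on the circle. On the circle, $1-2\ii\cR(H)=P_+P_-^{-1}$ is unitary. We apply the Blaschke--Potapov factorization. If $P_\pm(\zeta_0)$ is singular with $|\zeta_0|<1$, choose a rank one projection $\pi$ with $\pi P_\pm(\zeta_0)=0$, and divide on the left by
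\[
1-\pi+\frac{\zeta-\zeta_0}{1-\overline{\zeta_0}\,\zeta}\,\pi .
\]
The quotient is a polynomial whose determinant has one zero fewer in the disc. Iterating, we get $P_\pm=B_\pm O_\pm$, where $B_\pm$ is a product of at most $2nM$ such factors and $O_\pm$ is invertible on the closed disc. The function $O_+O_-^{-1}$ is unitary on the circle. By the maximum principle for it and its inverse, it is unitary on the disc, hence constant. Each factor of $B_\pm$ describes a curve of unitaries of length $2\pi/M$ for $\|\cdot\|_1$. So the curve $1-2\ii\cR(H(t))$ has length at most $8\pi n$.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose that $c>0$, and let $s$ be a median of the eigenvalues of $A$. If $q(A-s)\to\infty$, then $[\cR(\wh A)]=0$.
\end{lemma}

\begin{proof}
Write $\cR=\cR(\wh A)$. For a deterministic projection $\pi$, the matrix $Ue^{\ii t\pi}$ is Haar distributed for each $t$. Lemma \ref{lem:length}, with $n=1$, therefore gives $\E\|\cR\,\wh{[\pi,A]}\,\cR\|_1\le2$. Every Hermitian contraction is a convex combination of matrices $2\pi-1$. Hence, for every deterministic $C$,
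\begin{equation}\label{eq:comm}
\E\big\|\cR\,\wh{[C,A]}\,\cR\big\|_1\le8\|C\| .
\end{equation}

Let $J=\{j:\lambda_j>s\}$, so that $|J^c|\ge M/2$, and put $\beta_j=\min(\lambda_j-s,b)$ for $j\in J$. Changing the sign of $A$ if necessary, we may assume that $L^2:=M^{-1}\sum_{j\in J}\beta_j^2\to\infty$. Take independent random signs $\varepsilon_{lj}$, independent of $U$, and set
\[
B_{lj}=\varepsilon_{lj}\beta_j|J^c|^{-1/2},\qquad C_{lj}=B_{lj}/(\lambda_j-\lambda_l)\qquad(l\in J^c,\ j\in J),
\]
all other entries being zero. Then $[C,A]=B$ and $\|B\|_2=L$. The entries of $C$, and those of $B/b$, are independent, centered and bounded by $\sqrt{2/M}$, so both matrices have bounded norm with high probability. For such signs $B/L$ is tame, so $\wh B/L$ has a bounded fourth moment, while $\E\|\cR\wh B\cR\|_1/L\to0$ by \eqref{eq:comm}. For all signs, $\|\cR\wh B\cR\|_2\le L$. H\"older's inequality now gives
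\begin{equation}\label{eq:small}
L^{-2}\,\E\|\cR\wh B\cR\|_2^2\to0 .
\end{equation}

We compute the average over the signs. Let $Y=\cR^*\cR=\cR\cR^*$, so that $0\le Y\le1$. Take a Schmidt decomposition $Y=\sum_k\vartheta_k\,x_k\otimes y_k$, with $(x_k)$ and $(y_k)$ orthonormal for the Hilbert--Schmidt inner products and $\sum\vartheta_k^2\le M$. Put
\[
\Lambda(\xi,\rho)=\sum_{k,k'}\vartheta_k\vartheta_{k'}\Tr\big(\xi\,(x_{k'}^\top\otimes y_k)\big)\Tr\big(\rho\,(x_k^\top\otimes y_{k'})\big).
\]
Since $(x\otimes y)T^S(x'\otimes y')=((x'^\top\otimes y)T(x^\top\otimes y'))^S$, we have $\Tr(Y(vu^*)^SY(uv^*)^S)=\Lambda(vv^*,uu^*)$ for all vectors $u,v$. So the left side of \eqref{eq:small} is the expectation of $\Lambda(\rho',\rho)\ge0$, where
\[
\rho'=\frac1{|J^c|}\sum_{l\in J^c}u_lu_l^*,\qquad \rho=\frac1{ML^2}\sum_{j\in J}\beta_j^2\,u_ju_j^* .
\]
Both matrices have trace one, $\|\rho'\|\le2/M$, and $\|\rho\|_{\HS}^2\le\|\rho\|\le L^{-2}$.

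For $\xi\in\{\rho,\rho'\}$ and fixed $x,y$, the function $\Tr(\xi(x\otimes y))$ of $U$ has mean $\tr x\tr y$. Its Lipschitz constant is at most $2\|\xi\|\|x\otimes y\|_{\HS}$, and also at most $2\|\xi\|_{\HS}\|x\otimes y\|$. Since $c>0$, the unit balls of $M_b(\C)$ and $M_d(\C)$, for any norm, have $\frac14$-nets of size $e^{O(M)}$. By \eqref{eq:conc} and bilinearity, with high probability and simultaneously for all $x,y$,
\begin{align*}
|\Tr(\rho'(x\otimes y))-\tr x\tr y|&\le O(M^{-1})\,\|x\|_{\HS}\|y\|_{\HS},\\
|\Tr(\rho(x\otimes y))-\tr x\tr y|&\le O(L^{-1})\,\|x\|\,\|y\| .
\end{align*}
The first bound and the Cauchy--Schwarz inequality give
$|\Lambda(\rho'-I/M,\rho)|\le O(M^{-1})\,M\,\|\rho\|_{\HS}=O(1/L)$.
Moreover $\Lambda(I/M,\rho)=\Tr(\rho(Y_1^\top\otimes Y_2))$, where the contractions $Y_1,Y_2$ are the normalized partial traces of $Y$. By the second bound this is $(\tr Y)^2+O(1/L)$. So \eqref{eq:small} forces $\tr Y\to0$ in probability.
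\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $c>0$, and fix $k$. For arbitrary real sequences $s,\lambda_1,\dots,\lambda_k$, the matrix $H=s+\sum_{j\le k}\lambda_j(u_ju_j^*)^S$ is affiliated.
\end{lemma}

\begin{proof}
Regard $\cR=\cR(H)$ as a function of $\mathbf z=(z_1,\dots,z_k)$. Let $\mathbf z'$ be an independent copy, and $\mathbf z(t)=\mathbf z\cos t+\mathbf z'\sin t$. The projection onto the span of the first $j$ columns of $\mathbf z(t)$ is a trigonometric polynomial of degree at most $2j$ divided by their Gram determinant. For $M\ge2k$, this determinant is almost surely positive for all $t$. So Lemma \ref{lem:length} applies with $n=k(k+1)$. The process $\mathbf z(t)$ is stationary and $\|\cR\|\le1$, so for $t>0$
\[
\E\|\cR(\mathbf z(t))-\cR(\mathbf z)\|_2^2\le4nt .
\]
If $\cR=\sum_j\cR_j$ is the Hermite expansion by degree, the left side equals $2\sum_j(1-\cos^jt)\E\|\cR_j\|_2^2$. Taking $t=p^{-1/2}$, we get, with $C_k$ depending only on $k$,
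\begin{equation}\label{eq:hermite}
\E\|\cR-\cR_{\le p}\|_2^2\le C_k\,p^{-1/2},\qquad \cR_{\le p}=\sum_{j\le p}\cR_j .
\end{equation}

For unitaries $V\in M_b(\C)$ and $V'\in M_d(\C)$, the substitution $Z_j\mapsto V'Z_jV^*$ preserves the Gaussian measure and conjugates $\cR$ by $V\otimes V'$. The polynomial $\cR_{\le p}$ has the same equivariance. By the first fundamental theorem of invariant theory (see \cite{Pro}), it is a linear combination of index contractions of the $Z_j$ and $Z_j^*$. The closed strands of a contraction are scalars, and there are two open strands. So $\cR_{\le p}$ lies, at each sample point, in the span of the finitely many matrices
\begin{equation}\label{eq:words}
W\otimes W'\qquad\text{and}\qquad(W\otimes W')\Sigma,
\end{equation}
where $W,W'$ are words of length at most $p$ whose letters alternate between $\{Z_j\}_{j\le k}$ and $\{Z_j^*\}_{j\le k}$. For the first kind, $W$ and $W'$ have even lengths and act on $\C^b$ and $\C^d$. For the second kind they have odd lengths, with $W:\C^d\to\C^b$ and $W':\C^b\to\C^d$.

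The Gram matrix of \eqref{eq:words} with respect to $\tr$ converges in probability to a positive definite matrix. Indeed, the inner product of two matrices of different kinds is $M^{-1}$ times the trace of one word, and tends to zero. Within each kind, the Gram matrix is a tensor product of two Gram matrices of words. The $Z_j$ converge to free rectangular circular elements, and distinct words in these are linearly independent: in the Fock space model \cite{Shl}, their components of top degree are nonzero and orthogonal.

Each matrix in \eqref{eq:words} is bounded with high probability, and we claim that its class is in $\cN$. For any fixed $j$ we have $\|X_j-Z_j\|\to0$ in probability. The matrix $bE_{jl}$ is tame, so by \eqref{eq:flip} the class of $(Z_l^*\otimes Z_j)\Sigma$ is in $\cN$ for all fixed $j,l$, not necessarily at most $k$. Products of these give all matrices of the form \eqref{eq:words} in which $W$ and $W'$ have equal lengths. In general the lengths have the same parity. We then pad the shorter word with factors $h^{-1}\sum_{l\le h}Z_l^*Z_l$ or $(ch)^{-1}\sum_{l\le h}Z_lZ_l^*$. These are asymptotically within $O(h^{-1/2})$ of the identity in norm, and letting $h\to\infty$ proves the claim.

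At each sample point, let $\cR'$ be the orthogonal projection of $\cR$ onto the span of \eqref{eq:words}. Since $\|\cR'\|_2\le1$, its coefficients are bounded with high probability, so they define elements of $\cZ$. Thus $\cR'$ defines an element of $\cN$. By \eqref{eq:hermite}, its squared $L^2(\tau)$-distance from $[\cR]$ is at most $C_kp^{-1/2}$. Let $p\to\infty$.
\end{proof}

\begin{corollary}\label{cor:aff}
For every $S\subset[r]$, every deterministic sequence of Hermitian matrices $A$, and every $f\in C_0(\mathbb R)$, we have $[f(A^{[S]})]\in\cN_S$.
\end{corollary}

\begin{proof}
For the trivial cut, $f(A^{[S]})=f(A)^{[S]}$ and $f(A)$ is tame. Transposition is an anti-automorphism of $\cM$ that exchanges $\cN_S$ and $\cN_{S^c}$, so for the other cuts we may assume $d_S\le d_{S^c}$. By the Stone--Weierstrass theorem it suffices to show that $\wh A$ is affiliated. For $c=0$ this is Lemma \ref{lem:unbalanced}. For $c>0$, let $s$ be a median of the eigenvalues. If $q(A-s)\to\infty$, apply Lemma \ref{lem:spread}. Otherwise $(A-s)_\infty$ has bounded rank, and we apply Lemmas \ref{lem:finite} and \ref{lem:split}.
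\end{proof}

\section{Main results}

\subsection{Framework}
Limits are now ordinary limits as $N\to\infty$, and we continue to assume that all $d_i\to\infty$. A tuple $\bA=(A_1,\dots,A_R)$ of Hermitian random matrices is \emph{unitarily invariant} if its joint law is invariant under simultaneous unitary conjugation. Non-Hermitian matrices are included by taking real and imaginary parts. We write $\bA^S=(A_1^S,\dots,A_R^S)$.

The tuple $\bA$ has the same law as $U\bA U^*$ with $U$ an independent Haar unitary. Conditioning on $\bA$ thus reduces us to the matrices $A_k^{[S]}$ of Section 3. We use two elementary principles. If a quantity tends to zero along every free ultrafilter for every deterministic sequence from a given class, it tends to zero uniformly over that class. And a sequence converges in probability if and only if every subsequence has a further subsequence converging almost surely to the same limit.

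For a nontrivial cut $\{S,S^c\}$, put $b=n_S$ and $d=M/b$, and define $a(A)$, $\varsigma(A)$, $q(A)$ by \eqref{eq:param}. Note that $A^S$ and $A^{S^c}$ have the same spectrum.

\begin{lemma}\label{lem:tightness}
Let $A$ be Hermitian and unitarily invariant, and let the cut be nontrivial. Then $\mu_{A^S}\to\delta_0$ in probability if and only if $q(A)\to0$ in probability. Hence the measures $\E\mu_{A^S}$ are tight if and only if $q(A/s_N)\to0$ in probability for every sequence $s_N\to\infty$. If $\liminf b/d>0$, this holds if and only if $\tr A^2$ is bounded in probability.
\end{lemma}

\begin{proof}
It suffices to prove the first assertion for $\wh A$ with $A$ deterministic, along an ultrafilter. The part of $A$ with eigenvalues in $[-b,b]$ has squared $2$-norm at most $q(A)$. By \eqref{eq:rank}, the partial transpose of the rest has rank at most $q(A)M$. So $q(A)\to0$ is sufficient.

Conversely, suppose that $\mu_{\wh A}\to\delta_0$. Order the eigenvalues decreasingly, and let $s$ be a median. For $j\le M/2$, let $V$ rotate the plane of the $j$-th and $(M+1-j)$-th eigenvectors by an angle $\phi_j$. On this plane, $B=A-VAV^*$ has eigenvalues $\pm(\lambda_j-\lambda_{M+1-j})\sin\phi_j$. Choose the angles so that these are $\pm\min(\lambda_j-\lambda_{M+1-j},b)$. Then $\|B\|\le b$ and $q(A-s)\le\|B\|_2^2$. Since $\wh A$ and $\wh{VAV^*}$ have the same law, Weyl's inequalities give $\mu_{\wh B}\to\delta_0$. If $\lim\|B\|_2>0$, then $B/\|B\|_2$ is tame. Its partial transpose has second moment $1$ and a bounded fourth moment, so its spectral distribution cannot tend to $\delta_0$, a contradiction. Hence $q(A-s)\to0$. By the first part $\mu_{\wh A-s}\to\delta_0$, so $s\to0$, and $q(A)\le2q(A-s)+2s^2\to0$.

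The second assertion follows by applying the first to $A/s_N$. The third follows from $\min(\tr A^2,b/d)\le q(A)\le\tr A^2$.
\end{proof}

\subsection{The possible limit distributions}

\begin{theorem}\label{thm:limit}
Let $A$ be Hermitian and unitarily invariant, let the cut be nontrivial, and suppose that $b/d\to c\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $\mu_{A^S}$ converges weakly in probability to a nonrandom probability measure $\mu$.
\item[$(b)$] In probability, $a(A)$ converges to a constant $a$, and $\varsigma(A)$ converges weakly to a nonrandom finite measure $\varsigma$ on $[0,\infty)$.
\end{enumerate}
In that case $\mu$ and the triple $(a,v,\nu)$ given by \eqref{eq:triple} determine each other, as follows.
\begin{enumerate}
\item[$(i)$] If $c=0$, then $\mu$ is the freely infinitely divisible law with $R$-transform
\[
R_\mu(\zeta)=a+v\zeta+\int_{(0,\infty)}\frac{t^2\zeta}{1-t^2\zeta^2}\,d\nu(t).
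\]
Every triple with $v\ge0$ and $\int\min(1,t^2)\,d\nu<\infty$ occurs.
\item[$(ii)$] If $c>0$, then $\nu=c\sum_k\delta_{\theta_k}$ for a finite (possibly empty) or square-summable sequence of positive numbers $\theta_k$. Every such triple with $v\ge0$ occurs. The measure $\mu$ has compact support and, with $t_k$ as in \eqref{eq:t},
\[
\int(x-a)^m\,d\mu(x)=\sum_{\#(\gamma\sigma)+\#(\gamma^{-1}\sigma)=m+2}c^{\,|\sigma|+1-\#(\gamma^{-1}\sigma)}\prod_{\cC\text{ cycle of }\sigma}t_{|\cC|}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Consider first $\wh A$ with $A$ deterministic. For $s\ge1$,
\[
q(A/s)=\int\min\big(1,\,s^{-2}\max(1,t^2)\big)\,d\varsigma(A)(t).
\]
By Lemma \ref{lem:tightness}, the measures $\E\mu_{\wh A}$ are therefore tight exactly when the measures $\varsigma(A)$ are bounded and tight. Either of $(a)$, $(b)$ implies both properties, so we assume them.

Fix a free ultrafilter. Along it we have a triple $(a,v,\nu)$ with $\nu(\{\infty\})=0$. By \eqref{eq:scalar} for the matrices $A_K$, and by \eqref{eq:rank}, $\mu_{\wh A}$ converges in probability along the ultrafilter to a nonrandom probability measure $\mu$.

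If $c=0$, equation \eqref{eq:cauchy} identifies the $R$-transform of $\mu$ as the one in $(i)$. This is the free L\'evy--Khintchine representation whose L\'evy measure is the symmetrization of $\nu$. By its uniqueness \cite{BV}, $\mu$ and the triple determine each other.

If $c>0$, then $\|A\|_2$ is bounded and $\|A\|\le\sqrt M\|A\|_2=O(b)$. So $A$ is tame, and \eqref{eq:meander} gives the moments in $(ii)$. The form of $\nu$ follows because it is the vague limit of $\frac bd\sum_j\delta_{|\lambda_j|/b}$. For even $m$, the centered moment of order $m$ is a positive multiple of $t_m$ plus a polynomial in $t_2,\dots,t_{m-2}$, since $\sigma=\gamma$ occurs in the sum. So $\mu$ determines $t_2,t_4,\dots$. These are the even moments of the compactly supported measure $v\delta_0+t^2\nu$ on $[0,\infty)$, and they determine it.

In both cases $\mu$ is independent of the ultrafilter if and only if the triple is. This proves the equivalence for deterministic $A$. For random $A$, condition on $A$ and pass to almost surely convergent subsequences; each limit is nonrandom as soon as the other is.

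To realize a given triple, let $\varepsilon_N\to0$ slowly enough. Choose $o(M)$ eigenvalues $b\theta$ so that $\frac bd\sum\delta_\theta$ approximates the restriction of $\nu$ to $[\varepsilon_N,1/\varepsilon_N]$. Let the remaining eigenvalues be $a\pm\sqrt v$ with alternating signs, and conjugate by $U$.
\end{proof}

\begin{corollary}\label{cor:lindeberg}
Whatever the behavior of $b/d$, the measure $\mu_{A^S}$ converges in probability to the semicircle law of mean $a$ and variance $v$ if and only if, in probability,
\[
a(A)\to a,\qquad q(A)\to a^2+v,\qquad \frac bd\,\#\{j:|\lambda_j|>\varepsilon b\}\to0\quad\text{for all }\varepsilon>0 .
\]
\end{corollary}

\begin{proof}
Pass to subsequences along which $b/d$ converges. The conditions say that $(b)$ holds with the triple $(a,v,0)$. For every $c$ this triple corresponds to the semicircle law, by Corollary \ref{cor:onecut}$(ii)$.
\end{proof}

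\begin{remark}
Let $0<p<2$, and let $A$ have eigenvalues $(-1)^j(M/j)^{1/p}$, $j\in[M]$. If $b/d\to0$, then $b^{1-2/p}A$ satisfies $(b)$ with $a=v=0$ and $\nu((t,\infty))=t^{-p}$. So $b^{1-2/p}A^S$ converges to a symmetric free stable law of index $p$. For $c=1$, $a=v=0$ and $\nu=k\delta_1$, all the numbers $t_2,t_4,\dots$ equal $k$; this is the regime of the meander polynomials in \cite{FS}.
\end{remark}

\subsection{Asymptotic freeness}

\begin{theorem}\label{thm:free}
Let $\bA=(A_1,\dots,A_R)$ be any unitarily invariant tuple of Hermitian random matrices on $\C^{d_1}\otimes\dots\otimes\C^{d_r}$, where all $d_i\to\infty$.
\begin{enumerate}
\item[$(i)$] The $2^{r-1}$ families $\bA^S\cup\bA^{S^c}$, one for each cut, are asymptotically free.
\item[$(ii)$] If $n_S^2/M\to0$, then $\bA^S$ and $\bA^{S^c}$ are asymptotically free.
\item[$(iii)$] Suppose that $\liminf n_S^2/M>0$ and that the measures $\E\mu_{A_k^S}$ are tight. Then $\bA^S$ and $\bA^{S^c}$ are asymptotically free if and only if
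\[
M^{-1/2}\max_k\|A_k\|\to0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For deterministic tuples conjugated by $U$, and along any free ultrafilter, $(i)$ and $(ii)$ follow from Corollary \ref{cor:aff} and Lemma \ref{lem:algebras}. So the expected moduli of the mixed cumulants in Definition \ref{def:free} tend to zero uniformly over all deterministic tuples. This proves $(i)$ and $(ii)$.

In $(iii)$, Lemma \ref{lem:tightness} shows that the $\|A_k\|_2$ are bounded in probability. A deterministic tuple with $\|A_k\|_2=O(1)$ and $\|A_k\|=o(\sqrt M)$ satisfies the hypothesis of Corollary \ref{cor:onecut}$(ii)$. So the families $\{[A_k^{[S]}]\}_k$ and $\{[A_k^{[S^c]}]\}_k$ are free in $\cM$, and so are the $C^*$-algebras they generate. Together with \eqref{eq:scalar} and conditioning, this proves that the norm condition is sufficient.

Suppose that it fails. Then for some $A=A_k$ there are $K,\varepsilon>0$ and a subsequence along which
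\begin{equation}\label{eq:event}
\|A\|_2\le K,\qquad\|A\|\ge\varepsilon\sqrt M
\end{equation}
holds with probability at least $\varepsilon$. Take any deterministic sequence satisfying \eqref{eq:event}, and any free ultrafilter on that subsequence. Label the cut so that $d_S\le d_{S^c}$. The sequence is tame, and $c\,t_4\ge\varepsilon^4$. Put $x=[A^{[S]}]$ and $y=[A^{[S^c]}]$. By Corollary \ref{cor:onecut}$(i)$, the free cumulant of $(x,x,y,y,x,x,y,y)$ is a sum over the connected $\sigma\in\cP(D)$, where $D=(1,1,0,0,1,1,0,0)$. All its terms are nonnegative, because all cycles have even length.

Consider the connected permutation $\sigma=(1\,2\,5\,6)(3\,4\,7\,8)$. Reversing its second cycle, while exchanging the states $0$ and $1$ on that cycle, does not change the loops. So $\ell(D)$ and $\ell(1-D)$ are the numbers of cycles of
\[
\gamma\sigma'=(1\,3)(2\,6)(5\,7)(4)(8),\qquad\gamma^{-1}\sigma'=(2\,4)(3\,7)(6\,8)(1)(5),
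\]
where $\sigma'=(1\,2\,5\,6)(8\,7\,4\,3)$. Both equal $5$. Thus $\sigma\in\cP(D)$ and $g(\sigma)=2$, and the cumulant is at least $c^2t_4^2\ge\varepsilon^8$. By cyclicity, it is unchanged when $x$ and $y$ are exchanged.

One cutoff function $\chi$ serves for all sequences satisfying \eqref{eq:event}. By \eqref{eq:scalar}, the corresponding mixed cumulant of $\chi(A^{[S]})$ and $\chi(A^{[S^c]})$ has modulus at least $\varepsilon^8/2$ with probability tending to one, uniformly over \eqref{eq:event}. So for the random matrix $A$ it does not tend to zero in probability.
\end{proof}

\begin{remark}\label{rem:example}
The simplest failure occurs for $r=2$, $d_1=d_2$ and $A=\sqrt M\,uu^*$, with $u$ a uniformly distributed unit vector. By \eqref{eq:flip}, the squares of the two partial transposes are tensor products of Wishart matrices, up to a negligible error. One finds $\tau(x^2y^2x^2y^2)=9$, whereas freeness would give $7$. That tensor products of free variables are seldom free is the theme of \cite{CL}.

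Some normalization is needed in $(iii)$. For $M$ times a GUE matrix, all $f(A^S)$ with $f\in C_0(\mathbb R)$ are negligible, and freeness holds trivially. We give no criterion for the two members of a balanced cut when tightness fails.
\end{remark}

\begin{corollary}\label{cor:all}
All $2^r$ families $\bA^S$ are asymptotically free in each of the following cases.
\begin{enumerate}
\item[$(i)$] $n_S^2/M\to0$ for every $S$, with no assumption on the unitarily invariant tuple $\bA$. This includes $r=2$ with $d_1/d_2\to0$, and odd $r$ with $d_1=\dots=d_r$.
\item[$(ii)$] The $\tr|A_k|^p$ are bounded in probability for some $p>2$, with no assumption on the relative sizes of the $d_i$.
\end{enumerate}
In case $(ii)$, if all $\tr A_k$ and $\tr A_kA_l$ converge in probability to constants, then for each nontrivial cut $\bA^S$ converges to the semicircular family with these first and second moments, in the sense that traces of products of bounded continuous functions converge in probability. For $p=2$, both freeness and the semicircular limit can fail.
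\end{corollary}

\begin{proof}
Case $(i)$ is immediate from Theorem \ref{thm:free}. In case $(ii)$, $\|A_k\|\le M^{1/p}\|A_k\|_p$. Pass to subsequences along which all $n_S^2/M$ converge, and apply the theorem. Removing the eigenvalues of modulus larger than $\sqrt b$ changes $A_k$, hence $A_k^S$, by $o(1)$ in $\|\cdot\|_2$. The semicircular limit then follows from Corollary \ref{cor:onecut}$(ii)$ and \eqref{eq:scalar}. The matrix of Remark \ref{rem:example} has $\tr A\to0$ and $\tr A^2=1$, and it violates the conditions of both Theorem \ref{thm:free}$(iii)$ and Corollary \ref{cor:lindeberg}.
\end{proof}

\begin{remark}
Formula \eqref{eq:exact}, the bound $w\le1$ and H\"older's inequality give $\E\tr((A^S)^m)\le C_m\E\tr A^m$ for even $m$. If all expected moments of $\bA$ are bounded, the bounded functions in Corollary \ref{cor:all} may therefore be replaced by polynomials, with convergence in every $L^p$. This recovers Theorems 4.3 and 4.7 of \cite{MP}, and the asymptotic freeness of the $2^r$ partial transposes of a unitarily invariant matrix proved in \cite{NP}.
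\end{remark}

\begin{thebibliography}{SLKV}

\bibitem[ANV]{ANV} O. Arizmendi, I. Nechita and C. Vargas, On the asymptotic distribution of block-modified random matrices, \emph{J. Math. Phys.} 57 (2016), 015216.

\bibitem[Aub]{Aub} G. Aubrun, Partial transposition of random states and non-centered semicircular distributions, \emph{Random Matrices Theory Appl.} 1 (2012), 1250001.

\bibitem[AS]{AS} G. Aubrun and S. Szarek, \emph{Alice and Bob Meet Banach}, Amer. Math. Soc., 2017.

\bibitem[BN]{BN} T. Banica and I. Nechita, Asymptotic eigenvalue distributions of block-transposed Wishart matrices, \emph{J. Theoret. Probab.} 26 (2013), 855--869.

\bibitem[BV]{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} 42 (1993), 733--773.

\bibitem[Bou]{Bou} A. Bouchet, Isotropic systems, \emph{European J. Combin.} 8 (1987), 231--244.

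\bibitem[CL]{CL} B. Collins and P. Y. Gaudreau Lamarre, $*$-freeness in finite tensor products, \emph{Adv. in Appl. Math.} 83 (2017), 47--80.

\bibitem[C\'S]{CS} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \emph{Comm. Math. Phys.} 264 (2006), 773--795.

\bibitem[DMW]{DMW} X. Dong, S. McBride and W. W. Weng, Replica wormholes and holographic entanglement negativity, arXiv:2110.11947.

\bibitem[F\'S]{FS} M. Fukuda and P. \'Sniady, Partial transpose of random quantum states: exact formulas and meanders, \emph{J. Math. Phys.} 54 (2013), 042202.

\bibitem[Kan]{Kan} D. M. Kane, The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions, \emph{Comput. Complexity} 20 (2011), 389--412.

\bibitem[Kot]{Kot} A. Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 219--230.

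\bibitem[Leh]{Leh} F. Lehner, Free cumulants and enumeration of connected partitions, \emph{European J. Combin.} 23 (2002), 1025--1031.

\bibitem[MM]{MM} E. Meckes and M. Meckes, Spectral measures of powers of random matrices, \emph{Electron. Commun. Probab.} 18 (2013), no. 78.

\bibitem[MP16]{MP1} J. A. Mingo and M. Popa, Freeness and the transposes of unitarily invariant random matrices, \emph{J. Funct. Anal.} 271 (2016), 883--921.

\bibitem[MP19]{MP2} J. A. Mingo and M. Popa, Freeness and the partial transposes of Wishart random matrices, \emph{Canad. J. Math.} 71 (2019), 659--681.

\bibitem[MP23]{MP} J. A. Mingo and M. Popa, On partial transposes of unitarily invariant random matrices, arXiv:2304.07430.

\bibitem[MPS]{MPS} J. A. Mingo, M. Popa and K. Szpojankowski, On the partial transpose of a Haar unitary matrix, arXiv:2105.04076.

\bibitem[NP]{NP} I. Nechita and S.-J. Park, Tensor free probability theory: asymptotic tensor freeness and central limit theorem, arXiv:2504.01782.

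\bibitem[NS]{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge Univ. Press, 2006.

\bibitem[PY]{PY} G. Park and S.-G. Youn, A central limit theorem for partial transposes of multipartite Wishart matrices, arXiv:2405.02822.

\bibitem[Per]{Per} A. Peres, Separability criterion for density matrices, \emph{Phys. Rev. Lett.} 77 (1996), 1413--1415.

\bibitem[Pro]{Pro} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976), 306--381.

\bibitem[SLKV]{SLKV} H. Shapourian, S. Liu, J. Kudler-Flam and A. Vishwanath, Entanglement negativity spectrum of random mixed states: a diagrammatic approach, arXiv:2011.01277.

\bibitem[Shl]{Shl} D. Shlyakhtenko, $A$-valued semicircular systems, \emph{J. Funct. Anal.} 166 (1999), 1--47.

\end{thebibliography}

\end{document}
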